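\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\one}{\mathbf 1}

\title{Identity-Compatible Auctions\\ beyond Regularity and Full Concealment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Zeng} shows that, with regular values and a concealed number of bidders, the first-price auction is the only optimal, ex-post individually rational auction in which neither the seller nor a buyer gains from fictitious identities. We extend this characterization to every disclosure policy and to a seller who must fix the number of shills before seeing values. We then find its exact range: it holds if and only if the virtual value is strictly increasing above the lowest monopoly price. Under ironing, optimal revenue is sometimes attained by a price that depends on the number of tied bidders. With Poisson arrivals and finitely many nondegenerate ironing intervals above the reserve, it is attainable in small markets and unattainable in large ones.
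\end{abstract}

\noindent\textbf{JEL codes:} D44, D47, D82, D83

\section{Introduction}

When identities cannot be verified, both sides of an auction can invent bidders. A seller may do so to make demand look strong. A buyer may do so to obtain a lower price or a second chance in a tie. \citet{Zeng} calls an auction \textbf{identity-compatible} when such deviations do not pay, and studies this requirement with a random number of buyers. The central result there, Theorem~3, concerns \textbf{dark} auctions, which hide the number of bidders. Under regularity, the dark first-price auction is essentially the only optimal dark auction that is ex-post individually rational and identity-compatible for both sides.

That theorem leaves two questions open. The first concerns information. Its proof lets the seller decide how many shills to add \emph{after} seeing buyers' values. This timing is unnatural once anything about the number of bidders is announced before bidding, and Zeng treats \textbf{lit} auctions, which announce the number, by separate arguments. Does the characterization survive when the shills must be created first, and what happens under partial disclosure? The second question concerns regularity. Zeng's extension to irregular distributions assumes that only the highest value can win, which excludes the pooling that optimal auctions use. Can optimal revenue be reconciled with identity compatibility when ironing is needed?

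Theorem~\ref{thm:unique} answers the first question. Whatever is disclosed, the allocation and expected payments must be those of the dark first-price auction, even if the seller fixes the number of shills before seeing any value. It follows that no informative deterministic announcement about the number of bidders is possible. With Poisson arrivals, the result holds even if the seller creates shills before learning how many buyers there are. Proposition~\ref{prop:early} identifies all population distributions with this property.

Theorem~\ref{thm:range} gives the exact set of value distributions for which the characterization is true: those whose virtual value is strictly increasing above the lowest monopoly price.

Theorem~\ref{thm:pools} addresses existence under ironing. Pooling creates ties, and a buyer wins a tie more often by entering several times. To deter this, the price must rise with the number of tied bidders. If it rises too fast, the seller wants to create ties. We give a sufficient condition and a necessary condition for these constraints to be compatible. They differ only in a cap on prices, and the sufficient condition is the weakest one that depends on values only through the ironed revenue curve. With Poisson arrivals, the two conditions yield existence in small markets and nonexistence in large ones. If the seller can also manipulate the auction's lottery, Theorem~\ref{thm:strong} gives a complete answer: optimal revenue is attainable exactly when there is no ironing above the reserve. The results of this paragraph assume that Myerson's optimal interim allocation is unique, in a sense made precise below.

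\paragraph{Related Literature}

The model and the identity-compatibility requirements are those of \citet{Zeng}, who builds on \citet{Myerson81}, \citet{McAfee}, \citet{Myerson98}, and \citet{Milchtaich}. We borrow three ideas from that paper. Its proof of Theorem~2 compares the seller's and a buyer's incentives to add a bidder who never wins. Its proof of Theorem~3 uses the seller's constraint to bound what a buyer's identities can be charged. Its online appendix cancels sales to construct alternatives to the first-price rule. Our new steps are a contraction argument that removes the dependence of payments on losing reports, a moment argument that removes their dependence on the number of bidders, and the analysis of ties. We do not subsume Zeng's impossibility theorems for lit auctions, each of which uses only two of our three requirements.

With a fixed set of bidder positions, \citet{Akbarpour} single out the first-price auction through credibility, and \citet{Komo} single out the Dutch auction through shill-proofness. \citet{Shinozaki} obtains posted-price rules by combining shill-proofness with strategy-proofness. \citet{Wang} show that first-price rules for ordered positions resist false identities on both sides. On the buyers' side, the literature on false-name bids includes \citet{Yokoo}. Closest to our treatment of ties, \citet{Pan} show that lotteries conflict with dominant-strategy Sybil-proofness, and that a ticket price increasing in the number of bids can restore Bayesian Sybil-proofness. Our tariffs use the same kind of deterrent, subject also to the seller's incentives and to revenue maximization.

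\paragraph{Outline of the Paper}
Sections~\ref{sec:model} and~\ref{sec:identity} give the model and the incentive requirements. Section~\ref{sec:results} states the main results. Section~\ref{sec:discussion} varies the seller's powers and considers random announcements, and Section~\ref{sec:conclusion} lists what remains open. Complete proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

\subsection{Environment}

A seller with no use for an object faces $N$ buyers with quasi-linear utility. We assume $\gamma_n:=\Pr(N=n)>0$ for all $n\ge1$, and $\lambda:=\E N<\infty$. Values are independent of $N$ and i.i.d.\ from a distribution $F$ on $[0,1]$ with a continuous, positive density $f$. Let $X$ be the random profile of values. A buyer assigns probability $p_n=n\gamma_n/\lambda$ to facing $n-1$ rivals, and $X^-$ denotes the rivals' profile under this belief. For bounded $g$ that is symmetric in the rivals' values,
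\begin{equation}\label{eq:size}
\E\sum_{i\le N}g(X_i,X_{-i})=\lambda\int_0^1\E\, g(\theta,X^-)\,dF(\theta).
\end{equation}
Put $\Psi(z):=\sum_{n\ge1}p_nz^{n-1}$ and $G(\theta):=\Psi(F(\theta))$. Poisson arrivals give $\Psi(z)=e^{\lambda(z-1)}$.

\subsection{Auctions and Disclosure}

An auction specifies an anonymous game for each number $m$ of bidders, together with a symmetric strategy. The game begins with signals about $m$, drawn from an exchangeable distribution that depends only on $m$. This \textbf{disclosure policy} may be public or private, and deterministic or random. Lit and dark auctions are its two extremes.

An identity \textbf{reports} $\theta$ if it follows the strategy prescribed for value $\theta$. At a profile $x$ of reports, let $q_i(x)$ and $t_i(x)$ be the winning probability and expected payment of identity $i$, averaged over signals and all other randomization. We call these measurable, permutation-equivariant functions the \textbf{outcome rule}. Two auctions are \textbf{essentially} the same if their outcome rules agree almost everywhere for every $m$.

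Write $|x|$ for the length of $x$ and $R(x):=\sum_it_i(x)$. In a concatenated profile $(x,z)$, the symbols $q_x$ and $t_x$ denote sums over the entries of $x$. The interim allocation, payment, and utility are $Q(\theta):=\E q_1(\theta,X^-)$, $T(\theta):=\E t_1(\theta,X^-)$, and $U(\theta):=\theta Q(\theta)-T(\theta)$. Expected revenue is $\Rev:=\E R(X)=\lambda\int T\,dF$.

\subsection{Optimal Auctions}

Let $\Pi(u):=(1-u)F^{-1}(u)$, and let $\bar\Pi$ be its least concave majorant. The virtual value is $\phi(\theta):=\theta-(1-F(\theta))/f(\theta)=-\Pi'(F(\theta))$. The ironed virtual value $\bar\phi(\theta):=-\bar\Pi'(F(\theta))$ is continuous and nondecreasing on $(0,1)$. A \textbf{monopoly price} maximizes $\theta(1-F(\theta))$, and $\rho\in(0,1)$ denotes the lowest one.

We use the following form of the theorem of \citet{Myerson81}; for random $N$, see \citet[Proposition~2 and its proof in the online appendix]{Zeng}. An outcome rule is Bayesian incentive-compatible if and only if $Q$ is nondecreasing and $U(\theta)=U(0)+\int_0^\theta Q$. Among such rules with $U\ge0$, it is \textbf{optimal}, meaning revenue-maximizing, if and only if
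\begin{itemize}
\item $U(0)=0$;
\item the allocation maximizes $\sum_i\bar\phi(X_i)q_i(X)$ almost surely; and
\item $Q$ is constant on every interval on which $\Pi(F(\theta))<\bar\Pi(F(\theta))$.
\end{itemize}

\begin{definition}[Pools]
A \textbf{pool} is a maximal open interval $I=(a,b)\subset(\rho,1)$ on which $\bar\phi$ is constant. The distribution $F$ is \textbf{nondegenerate} if its monopoly price is unique and $\Pi(F(\theta))<\bar\Pi(F(\theta))$ at every $\theta$ in every pool.
\end{definition}

There are no pools if and only if $\phi$ is strictly increasing on $[\rho,1]$. In that case $F$ is nondegenerate, and this includes every regular $F$. For nondegenerate $F$, every pool has $a>\rho$, because $\bar\phi$ is continuous and vanishes only at $\rho$.

Each pool is a \textbf{class}, and so is each other single value above $\rho$. Classes are ordered by value. The \textbf{leaders} of a profile are its entries in the highest class present, and reports at or below $\rho$ are \textbf{inactive}. For nondegenerate $F$, an optimal auction almost surely sells to a leader if there is one and keeps the object otherwise, and $Q$ is constant on each pool. This determines $Q$ almost everywhere and $U$ everywhere.

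In the \textbf{dark first-price auction with reserve $r$}, the highest value $\theta>r$ wins and pays $\theta-\int_r^\theta G/G(\theta)$, and losers pay nothing. We write $\beta(\theta)$ for this price when $r=\rho$.

\section{Identity Compatibility}\label{sec:identity}

Fictitious identities are free. They are created after buyers arrive and before signals are drawn.

An auction is \textbf{Bayesian buyer identity-compatible} if no buyer gains in expectation by choosing any finite number of identities and any strategies for them. In particular, for every $\theta$ and every nonempty profile $z$,
\begin{equation}\tag{B}\label{B}
\E\bigl[\theta q_z(z,X^-)-t_z(z,X^-)\bigr]\le U(\theta).
\end{equation}
It is \textbf{ex-post individually rational} if $t_i(x)\le x_iq_i(x)$ for every $x$ and $i$.

Seller identity compatibility requires that shills cannot raise the expected payments of buyers, even if the seller knows $X$ when choosing the shills' strategies. In particular,
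\begin{equation}\tag{S}\label{S}
\E\,t_X(X,Z)\le\Rev
\end{equation}
for every measurable, possibly randomized, choice of shill reports $Z$ as a function of $X$. Three versions differ in how the number of shills is chosen:
\begin{itemize}
\item[(S0)] $|Z|$ is fixed in advance;
\item[(S1)] $|Z|$ may depend on $N$;
\item[(S2)] $|Z|$ may depend on $X$.
\end{itemize}
Each requirement implies the one above it. Zeng's ex-post seller identity compatibility is (S1) for lit auctions and (S2) for dark auctions.

\begin{definition}[Admissibility]
For $\ell\in\{0,1,2\}$, an auction is \textbf{S$\ell$-admissible} if it is Bayesian buyer identity-compatible, ex-post individually rational, and seller identity-compatible in the sense of (S$\ell$).
\end{definition}

For a direct dark auction, \eqref{B} and \eqref{S} cover all deviations. Every dark first-price auction with a reserve is S2-admissible, since only a participant's highest bid matters and no other bid changes the winner's price.

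\section{Main Results}\label{sec:results}

Theorem~3 of \citet{Zeng} is the special case of the next result in which $F$ is regular, the auction is dark, and (S2) holds.

\begin{theorem}\label{thm:unique}
Suppose $\phi$ is strictly increasing on $[\rho,1]$. Under any disclosure policy, every optimal S1-admissible auction is essentially the dark first-price auction with reserve $\rho$.
\end{theorem}

\paragraph{Proof Sketch.}
Inactive shills can neither raise revenue nor lower a buyer's expected payment, so they leave both unchanged. Hence, for a given number of shills, inactive reports are a best choice for the seller. With the total number of bidders held fixed, replacing an inactive report by another losing report can then only reduce revenue. A buyer who adds $k$ losing reports captures this reduction, except when more than $k$ rivals are present. That exception is rare for large $k$, and a contraction argument shows that the reduction is zero. So only the winner pays, at a price $\beta_m(\theta)$ that depends on the winner's value and the number of bidders. The buyer's indifference gives a recurrence for $\beta_m$, and the seller's indifference fixes its first $m$ moments. Together they force $\beta_m=\beta$. See Appendix~\ref{app:unique}. \qed

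\begin{corollary}\label{cor:partition}
Suppose $\phi$ is strictly increasing on $[\rho,1]$, and the auction publicly announces which cell of a partition of $\{1,2,\dots\}$ contains the number of bidders. If it is optimal and S1-admissible, the partition has a single cell.
\end{corollary}

The hypothesis on $\phi$ in Theorem~\ref{thm:unique} cannot be weakened, even in Zeng's original setting.

\begin{theorem}\label{thm:range}
For any $F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ is strictly increasing on $[\rho,1]$.
\item[(ii)] For some $r$, the dark first-price auction with reserve $r$ is optimal, and every optimal S2-admissible dark auction is essentially this auction.
\end{enumerate}
\end{theorem}

We turn to existence when there are pools. Fix a pool $I=(a,b)$. Let $\pi_j$ be a buyer's probability that no rival lies above $b$ and exactly $j$ rivals lie in $I$. Under uniform tie-breaking, a buyer with $h$ reports in $I$ wins with probability
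\[
Q_h:=\sum_{j\ge0}\pi_j\frac{h}{h+j}.
\]
Thus $Q_1$ is the value of $Q$ on $I$, and $G(a)=\pi_0\le Q_1<Q_2<\dots<G(b)$.

\begin{definition}[Tariff]
A \textbf{tariff} for $I$ is a sequence of prices $P_j\ge0$, $j\ge1$, such that $P_j/j$ is nonincreasing and
\begin{equation}\label{eq:tariff}
bQ_h-T_h\le U(b)\quad\text{for all }h\ge1,\qquad T_h:=\sum_{j\ge0}\pi_j\frac{h}{h+j}P_{h+j},
\end{equation}
with equality at $h=1$.
\end{definition}

The winner pays $P_j$ when $j$ leaders tie in $I$. Monotonicity of $P_j/j$ stops the seller from joining a tie, and \eqref{eq:tariff} stops the type at the top of the pool from entering it several times. A first-price auction with a gap in its bid space charges a constant price on $I$. This always violates \eqref{eq:tariff}, because $Q_2>Q_1$ and $U(b)>0$.

\begin{theorem}\label{thm:pools}
Let $F$ be nondegenerate.
\begin{enumerate}
\item[(a)] If every pool $(a,b)$ has a tariff with $P_j\le a$ for all $j$, then an optimal S2-admissible dark auction exists.
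\item[(b)] If an optimal S0-admissible auction exists under some disclosure policy, then every pool $I$ has a tariff in which $P_j$ is at most the expected maximum of $j$ independent draws from $F(\cdot\mid I)$.
\item[(c)] The condition in (a) holds if and only if an optimal S2-admissible dark auction exists for every nondegenerate distribution with the same $\bar\Pi$ as $F$.
\end{enumerate}
\end{theorem}

\paragraph{Proof Sketch.}
For (a), draw the winner uniformly from the leaders and charge the tariff. For (b), add many inactive identities. The argument behind Theorem~\ref{thm:unique} shows that nonleaders then have a vanishing effect on revenue. Averaging revenue over $j$ leaders drawn from $I$ produces a tariff in the limit. For (c), move the mass inside a pool toward its lower end. This leaves $\bar\Pi$ unchanged and drives the cap in (b) to the cap in (a). See Appendix~\ref{app:pools}. \qed

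\begin{corollary}\label{cor:poisson}
Let $F$ be nondegenerate and let $N$ be Poisson with mean $\lambda$.
\begin{enumerate}
\item[(a)] If $e^\lambda-1\le\min\{\rho/2,\,(a-\rho)/(b-a)\}$ for every pool $(a,b)$, then an optimal S2-admissible dark auction exists.
\item[(b)] If $\lambda\bigl(F(b)-F(a)\bigr)\ge 2b/(b-a)$ for some pool $(a,b)$, then no optimal auction is S0-admissible, under any disclosure policy.
\end{enumerate}
\end{corollary}

With a finite, nonzero number of pools, existence therefore depends on market size. In a large market, a second identity almost doubles a pooled buyer's chance of winning. The seller's constraint allows that buyer's expected payment at most to double. A buyer with value $b$, who pays at most $a$ per unit of winning probability when entering once, then gains by entering twice.

\section{Discussion}\label{sec:discussion}

\subsection{Manipulating the Lottery}

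\citet[Section~5.1]{Zeng} also considers a seller who can select the realization of the auction's lottery. Call a dark auction in pure strategies \textbf{strongly admissible} if it is Bayesian buyer identity-compatible and has two further properties. First, individual rationality holds at every outcome in the support of the lottery. Second, for almost every $x$, every possibly empty $z$, and every outcome in the support at $(x,z)$, the entries of $x$ pay at most $R(x)$ in total. The second property is the pointwise form of Zeng's strong ex-post seller identity compatibility.

\begin{theorem}\label{thm:strong}
Let $F$ be nondegenerate. An optimal strongly admissible dark auction exists if and only if $F$ has no pools. It is then essentially the dark first-price auction with reserve $\rho$.
\end{theorem}

No restriction is placed on tie-breaking or on subsidies to losers.

\subsection{The Timing of Shill Creation}

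Whether (S1) can be weakened to (S0) in Theorem~\ref{thm:unique} depends only on the distribution of $N$.

\begin{proposition}\label{prop:early}
Suppose $\phi$ is strictly increasing on $[\rho,1]$. The conclusion of Theorem~\ref{thm:unique} holds for all optimal S0-admissible auctions if and only if $\Psi$ has no zero in the open complex unit disc.
\end{proposition}

The condition holds for Poisson arrivals. It fails whenever $p_2>1/2$, since then $\Psi(-1)<0<\Psi(0)$.

\subsection{Random Announcements}

Corollary~\ref{cor:partition} does not extend to random policies. Theorem~\ref{thm:unique} determines payments only on average over signals, and this leaves room to disclose something.

\begin{example}
Let $\phi$ be strictly increasing on $[\rho,1]$ and let $0<\varepsilon\le p_1$. A sole bidder is told so with probability $\varepsilon$, and otherwise the auction is silent. The highest report $\theta>\rho$ wins. The price is $\rho$ after an announcement, $(\beta(\theta)-\varepsilon\rho)/(1-\varepsilon)$ for a sole bidder after silence, and $\beta(\theta)$ if there are several bidders.

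Weighted by the probability of silence, the interim allocation and payment after silence are $G-\varepsilon p_1$ and $\beta G-\varepsilon p_1\rho$ on $(\rho,1]$. They satisfy the envelope formula, so truthful reporting is optimal after either signal. Individual rationality follows from $\theta-\beta(\theta)\ge p_1(\theta-\rho)$. The average price is $\beta(\theta)$ for every number of bidders, and any fictitious identity triggers the dark first-price rule. The auction is therefore optimal and S1-admissible.
\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

We have determined exactly when the dark first-price characterization holds, and shown that no disclosure policy offers an alternative outcome in that range. Outside it, our results are incomplete in three respects. For a single distribution with pools, we have no exact existence criterion under (S2), because the caps in parts (a) and (b) of Theorem~\ref{thm:pools} differ. Theorems~\ref{thm:pools} and~\ref{thm:strong} do not cover degenerate distributions. Finally, we do not identify the best admissible auction when optimal revenue is out of reach.

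\appendix
\section{Omitted Proofs}\label{app}

\subsection{Preliminary Lemmas}\label{app:prelim}

In this subsection, $F$ is nondegenerate and the auction is optimal and S0-admissible. The random reports used in deviations have laws that are absolutely continuous with respect to products of $F$. Properties that hold at almost every profile therefore hold almost surely under these deviations. When we condition on a buyer's value, they hold for almost every value, by Fubini's theorem. We begin with three observations.

\paragraph{Payments are bounded.}
Apply \eqref{B} with $\theta=1$ and $z=x$. Each term $q_i-t_i$ is nonnegative by individual rationality. Keeping only the event that there are no rivals gives $p_1\sum_i(q_i(x)-t_i(x))\le U(1)\le1$. Hence
\[
\sum_i|t_i(x)|\le M:=1+1/p_1\quad\text{for every profile }x.
\]
This bound justifies the interchanges of sums and integrals below.

\paragraph{Nonleaders pay at most zero, and inactive reports pay zero.}
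Nonleaders almost surely do not win, so individual rationality gives the first claim. For $\theta\le\rho$ we have $U(\theta)=0$. This is an average of nonnegative ex-post utilities with all weights $p_n$ positive, so these utilities vanish almost surely. The second claim follows.

\paragraph{Lower reports cannot reduce a buyer's payment.}
A buyer with value $\theta>\rho$ \textbf{redraws} by reporting an independent draw from $F(\cdot\mid I)$ if $\theta$ lies in a pool $I$, and by reporting $\theta$ otherwise. Suppose the buyer redraws and adds independent reports below the class of $\theta$. The added reports do not win, and the leaders' reports are exchangeable. By anonymity, the buyer wins with probability $Q(\theta)$, whatever the tie-breaking rule. By \eqref{B}, the buyer's total expected payment is at least $T(\theta)$. Note also that redrawing preserves the distribution $F$.

\bigskip

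Let $\Lambda^k$ consist of $k$ independent draws from $F(\cdot\mid[0,\rho])$. For $m\ge|x|$, define the \textbf{padded revenue}
\[
R_m(x):=\E\,R\bigl(x,\Lambda^{m-|x|}\bigr).
\]

\begin{lemma}\label{lem:pad}
For every $k\ge0$,
\begin{equation}\label{eq:pad}
\E R_{N+k}(X)=\Rev.
\end{equation}
For every $m$ and almost every $(x,z)$ with $x$ nonempty and $|x|+|z|\le m$,
\begin{equation}\label{eq:bound}
\E\,t_x\bigl(x,z,\Lambda^{m-|x|-|z|}\bigr)\le R_m(x).
\end{equation}
If no entry of $z$ is a leader of $(x,z)$, then also $R_m(x,z)\le R_m(x)$.
\end{lemma}

\begin{proof}
Let a buyer redraw and add $\Lambda^k$. The added identities pay zero, so integrating over values and using \eqref{eq:size} gives $\E R_{N+k}(X)\ge\Rev$. Condition (S0) with $Z=\Lambda^k$ gives the reverse inequality.

Now let the seller draw both $\Lambda^k$ and an independent $Z\sim F^k$, and submit whichever raises more from $X$. This deviation yields at least $t_X(X,\Lambda^k)$ in every realization. By (S0) and \eqref{eq:pad}, it yields no more in expectation. Hence $t_X(X,Z)\le t_X(X,\Lambda^k)$ almost surely. Average over $\Lambda^k$ and use $\gamma_n>0$ to obtain $t_x(x,z)\le R_{|x|+k}(x)$ for almost every $(x,z)$ with $|z|=k$. Applying this with $(z,\Lambda^{m-|x|-|z|})$ in place of $z$ gives \eqref{eq:bound}. The last claim follows because the entries of $z$ pay at most zero.
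\end{proof}

Split $X$ into the profile $A$ of leaders and the profile $L$ of other entries. Expressions involving $A$ are set to zero when there is no leader. Given $A$, let $Y^j$ consist of $j$ fresh independent draws from $F$ conditioned to lie below the class of $A$. For $|A|+j\le m$, put
\[
e_m(A,j):=\E\bigl[R_m(A,Y^j)\mid A\bigr],\qquad
D_k(A):=e_{|A|+k}(A,0)-e_{|A|+k}(A,k).
\]
By Lemma~\ref{lem:pad}, $e_m(A,j)$ is nonincreasing in $j$, so $0\le D_k\le2M$.

\begin{lemma}\label{lem:key}
For every $k\ge0$,
\begin{equation}\label{eq:key}
\E\bigl[D_k(A);\,|L|=0\bigr]\le\E\bigl[D_{k+|L|}(A);\,|L|>k\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\E R_{N+k}(A)=\Rev.
\end{equation}
\end{lemma}

\begin{proof}
Given $A$ and $|L|$, the profile $L$ is distributed as $Y^{|L|}$. Thus \eqref{eq:pad} reads
\begin{equation}\label{eq:revL}
\Rev=\E\,e_{N+k}(A,|L|).
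\end{equation}
Let a buyer redraw and add $k$ independent draws from $F$ conditioned to lie below the buyer's class. When the buyer is not a leader, all of these identities pay at most zero. Integrating the payment on the remaining event and using \eqref{eq:size}, we obtain
\[
\Rev\le\E\bigl[t_A(X,Y^k)+|A|\,t_{Y^k}(X,Y^k)\bigr]
\le\E\,t_{(A,Y^k)}(X,Y^k)\le\E\,e_{N+k}(A,k).
\]
The second inequality uses $t_{Y^k}\le0$ and $|A|\ge1$. The third is \eqref{eq:bound} with $x=(A,Y^k)$ and $z=L$. Together with \eqref{eq:revL}, this gives
\[
\E\bigl[e_{N+k}(A,|L|)-e_{N+k}(A,k)\bigr]\le0.
\]
The integrand equals $D_k(A)$ when $|L|=0$, and it is nonnegative when $0<|L|\le k$. When $|L|>k$, it is at least $-D_{k+|L|}(A)$, since $N+k=|A|+|L|+k$. This proves \eqref{eq:key}.

The right side of \eqref{eq:key} is at most $2M\Pr(|L|>k)$, so the left side tends to zero. Fix $j\ge1$ and $l\ge0$. The law of $A$ on the event $\{|A|=j,|L|=l\}$ is at most $\binom{j+l}{j}\gamma_{j+l}/\gamma_j$ times its law on $\{|A|=j,|L|=0\}$. Hence $\E[D_{k+l}(A);|A|=j,|L|=l]\to0$. Dominated convergence over $(j,l)$ gives $\E D_{k+|L|}(A)\to0$. Finally, \eqref{eq:revL} implies $0\le\E R_{N+k}(A)-\Rev\le\E D_{k+|L|}(A)$.
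\end{proof}

\begin{lemma}\label{lem:S2}
If (S2) also holds, then almost surely $R(X)=R(A)$ and every nonleader pays zero.
\end{lemma}

\begin{proof}
Under (S2), the seller may add $\Lambda^k$ only at profiles where it helps. So $R_{N+k}(X)\le R(X)$ almost surely, and \eqref{eq:pad} forces equality. Thus $R_m(x)=R(x)$ almost everywhere, and \eqref{eq:limit} becomes $\E R(A)=\E R(X)$. By \eqref{eq:bound}, $R(X)\le t_A(X)\le R(A)$. Both inequalities must then bind almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}\label{app:unique}

There are no pools, so $A$ is almost surely a single value $\theta>\rho$ when it is nonempty. Steps~1 and~2 use only (S0).

\paragraph{Step 1: Losing reports do not affect payments.}
Let $\delta_k:=\int_\rho^1D_k\,dF\in[0,2M]$. On the event $|L|=n-1$, the law of $A$ is $\lambda p_nF(\theta)^{n-1}dF(\theta)$. Hence \eqref{eq:key} implies
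\[
p_1\delta_k\le\sum_{n\ge k+2}p_n\,\delta_{k+n-1}.
\]
Choose $K$ with $\sum_{n\ge K+2}p_n\le p_1/2$. Then $\sup_{k\ge K}\delta_k\le\frac12\sup_{k\ge K}\delta_k$, so $\delta_k=0$ for $k\ge K$. Every index on the right side exceeds $k$, so downward induction gives $\delta_k=0$ for all $k$.

Consider an $m$-bidder profile $x$ whose highest entry is $x_i=\theta>\rho$. Almost everywhere, $R(x)\le t_i(x)\le R_m(\theta)$, by \eqref{eq:bound}. The identity $D_{m-1}=0$ says that the two ends agree on average over the lower entries. They therefore agree almost everywhere. So the winner pays $\beta_m(\theta):=R_m(\theta)$. The losers' payments are nonpositive and sum to zero, so each is zero.

\paragraph{Step 2: A recurrence from the buyer's constraint.}
A buyer with value $\theta$ who adds $\Lambda^k$ pays $\sum_np_nF(\theta)^{n-1}\beta_{n+k}(\theta)$ in expectation. This is at least $T(\theta)=\beta(\theta)G(\theta)$. By \eqref{eq:pad}, the two have the same integral, so they agree almost everywhere. Let $\alpha:=F(\rho)>0$ and $d_m(u):=(\beta_m-\beta)(F^{-1}(u))$. The functions $d_m$ are uniformly bounded, and for almost every $u\in(\alpha,1)$,
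\begin{equation}\label{eq:rec}
\sum_{n\ge1}p_nu^{n-1}d_{n+k}(u)=0\qquad\text{for all }k\ge0.
\end{equation}

\paragraph{Step 3: Moments from the seller's constraint.}
By (S1), $\E[R_{n+k}(X)\mid N=n]\le\E[R(X)\mid N=n]$ for all $n$ and $k$. By \eqref{eq:pad} and $\gamma_n>0$, equality holds. The highest of $n$ quantiles has density $nu^{n-1}$, so there are constants $c_j$ with
\[
\int_\alpha^1u^jd_m(u)\,du=c_j\qquad\text{whenever }0\le j\le m-1.
\]
Let $d_\infty$ be a weak limit in $L^2[\alpha,1]$ of a subsequence of $(d_m)$. Its moments are the $c_j$. Multiply \eqref{eq:rec} with $k=j$ by $u^j$ and integrate:
\[
0=\sum_{n\ge1}p_nc_{n-1+j}=\int_\alpha^1u^j\,\Psi(u)\,d_\infty(u)\,du\qquad\text{for all }j\ge0.
\]
Polynomials are dense and $\Psi\ge p_1$, so $d_\infty=0$. Hence every $c_j$ is zero.

\paragraph{Step 4: The price does not depend on the number of bidders.}
For $i,m\ge1$, let $g_i(m):=\int_\alpha^1u^{m-i}d_m(u)\,du$, which is finite because $\alpha>0$. By Step~3, $g_i(m)=0$ for $m\ge i$. Multiplying \eqref{eq:rec} by $u^{k+1-i}$ and integrating gives $\sum_np_ng_i(n+k)=0$ for all $k\ge0$. Since $p_1>0$, downward induction on $m$ gives $g_i(m)=0$ for all $m\ge1$.

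Thus $u^{m-1}d_m(u)$ is orthogonal to every polynomial in $1/u$. These polynomials are dense in the continuous functions on $[\alpha,1]$, so $d_m=0$ almost everywhere. \qed

\subsection{Proof of Corollary~\ref{cor:partition}}

Fix a cell $C$ and let $G_C(\theta):=\sum_{n\in C}p_nF(\theta)^{n-1}$. The announcement is a function of the number of bidders. By Theorem~\ref{thm:unique}, the payoff after announcement $C$ from reporting $z>\rho$ is proportional to $(\theta-\beta(z))G_C(z)$, for almost every $z$. A buyer may misreport after $C$ alone. By continuity, $z=\theta$ therefore maximizes this expression for every $\theta\in(\rho,1)$.

The first-order condition is $G_C'/G_C=\beta'/(\theta-\beta)$. By the definition of $\beta$, the right side equals $G'/G$. Hence $\sum_{n\in C}p_nu^{n-1}$ is a positive multiple of $\Psi(u)$ on an interval. All $p_n$ are positive, so comparing coefficients shows that $C$ contains every $n$. \qed

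\subsection{Tariff Auctions}

The next lemma applies to any $F$ and any family of disjoint open subintervals of $(\rho,1)$, which we treat as the pools. Allocate to a uniformly chosen leader. Let $Q$ be the resulting interim allocation, let $U(\theta)=\int_0^\theta Q$, and let $T(\theta)=\theta Q(\theta)-U(\theta)$. Tariffs are defined with this $U$.

\begin{lemma}\label{lem:tariff}
If each interval $(a,b)$ has a tariff with $P_j\le a$ for all $j$, then some S2-admissible direct dark auction has this allocation and these interim payments. An interval has such a tariff if
\begin{equation}\label{eq:narrow}
G(b)-G(a)\le p_1\min\Bigl\{\frac\rho2,\ \frac{a-\rho}{b-a}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Only the winner pays. The price is $P_j$ if there are $j$ leaders in a pool. It is $T(\theta)/G(\theta)\in[0,\theta]$ if the winning report $\theta$ is in no pool. Individual rationality is immediate. The function $Q$ is nondecreasing, and equality at $h=1$ in \eqref{eq:tariff} gives the envelope payment on each pool. So no single misreport is profitable.

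Shills below the buyers' highest class change nothing, and a shill above it yields zero revenue. If $i$ shills join $j$ leaders in a pool, revenue is $jP_{j+i}/(j+i)\le P_j$. Joining a class that is a single value only lowers the chance that a buyer wins. The seller's constraint thus holds at every profile.

For a buyer, only the reports in the buyer's highest class matter. If that class is a single value, the deviation is equivalent to one report. If there are $h$ reports in a pool $(a,b)$, then \eqref{eq:tariff} bounds the payoff by
\[
\theta Q_h-T_h\le U(b)+(\theta-b)Q_h.
\]
For $\theta\le b$, this is at most $U(\theta)$, because $Q\le Q_1\le Q_h$ below $b$. For $\theta>b$, it is at most $U(\theta)$, because $Q\ge G(b)\ge Q_h$ above $b$.

Now assume \eqref{eq:narrow}. Set $P:=b-U(b)/G(b)$ and
\[
P_j:=P\quad(j\ge2),\qquad P_1:=P-\frac{(G(b)-Q_1)(b-P)}{G(a)}.
\]
For $h\ge2$, we have $bQ_h-T_h=Q_h(b-P)\le U(b)$. For $h=1$, substitution using $\pi_0=G(a)$ gives equality.

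Since $U(b)\le(b-\rho)G(b)$, we have $P\ge\rho$. Thus $0\le P-P_1\le(G(b)-G(a))/p_1\le P/2$, so the prices are nonnegative and $P_j/j$ is nonincreasing. Finally,
\[
U(b)\ge p_1(a-\rho)+(b-a)G(a)\ge(b-a)G(b),
\]
which gives $P\le a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

Theorem~\ref{thm:unique} shows that (i) implies (ii). Conversely, suppose the dark first-price auction with reserve $r$ is optimal. Then $\bar\phi\le0$ below $r$ and $\bar\phi\ge0$ above $r$. Its interim allocation is strictly increasing above $r$, so $\Pi=\bar\Pi$ on $[F(r),1]$. Hence $r$ is a monopoly price and $\phi$ is nondecreasing on $[r,1]$. If (i) fails, one of two cases applies. In each, we construct a different optimal S2-admissible dark auction.

\paragraph{Case 1: $r>\rho$.}
Let a report above $r$ win when it is highest, breaking ties uniformly. Let a report in $(\rho,r]$ win when all other reports are inactive. Otherwise keep the object. Then $Q=G(\rho)$ on $(\rho,r]$ and $Q=G$ above $r$. Charge a winning report $\theta$ the price $\theta-\int_0^\theta Q/Q(\theta)\in[0,\theta]$, and charge losers nothing.

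This rule is Bayesian incentive-compatible and ex-post individually rational. It is optimal, because $\bar\phi=0$ on $(\rho,r)$ and $Q$ increases only where $\Pi=\bar\Pi$. Extra reports never raise a given report's chance of winning and never change its price, so the seller cannot gain. Only a buyer's highest reports can win, and together they win no more often than one of them would alone. So buyers cannot gain either.

\paragraph{Case 2: $r=\rho$, and $\phi$ is constant on a subinterval of $(\rho,1)$.}
Inside that subinterval, choose $(a,b)$ with $a>\rho$, short enough to satisfy \eqref{eq:narrow}. Apply Lemma~\ref{lem:tariff} with $(a,b)$ as the only pool. The resulting auction is optimal, because it maximizes ironed virtual surplus and $\Pi=\bar\Pi$ on $[F(\rho),1]$. It sells to a buyer who does not have the highest value with positive probability. \qed

\subsection{Proof of Theorem~\ref{thm:pools}}\label{app:pools}

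Part (a) is Lemma~\ref{lem:tariff} applied to the pools of $F$.

\paragraph{Step 1: Prices with padding.}
For (b), fix a pool $I=(a,b)$, and let $Z^j$ consist of $j$ independent draws from $F(\cdot\mid I)$. Define $P_{m,j}:=\E R_m(Z^j)\in[-M,M]$ for $m\ge j$. Individual rationality gives $P_{m,j}\le\E\max Z^j$. Exchangeability and \eqref{eq:bound} give
\[
\frac{j}{j+1}P_{m,j+1}\le P_{m,j}\qquad(m\ge j+1).
\]

\paragraph{Step 2: The buyer's constraints.}
Let $\pi_{n,j}$ be a buyer's probability of facing $n-1$ rivals, with $j$ in $I$ and none above $b$. Thus $\pi_j=\sum_n\pi_{n,j}$. Suppose the buyer submits $(Z^h,\Lambda^k)$. By exchangeability of the leaders, the buyer wins with probability $Q_h$ and bears a share $h/(h+j)$ of the leaders' expected payment. When a rival lies above $b$, the buyer pays at most zero. By \eqref{eq:bound}, the expected payment is at most
\[
T_{h,k}:=\sum_{n,j}\pi_{n,j}\frac{h}{h+j}P_{k+h+n-1,\,h+j}.
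\]
Applying \eqref{B} at $\theta=b$ gives $bQ_h-T_{h,k}\le U(b)$.

\paragraph{Step 3: The constraint for $h=1$ binds in the limit.}
For a redrawing buyer with any value $\theta>\rho$, let $\hat T_k(\theta)$ be the expectation of $R_{N+k}(A)/|A|$ times the indicator that this buyer is a leader. Here $N$ and $A$ refer to the profile formed by the buyer and $X^-$. As in Step~2, $\hat T_k(\theta)$ bounds the payment from adding $\Lambda^k$, so $\hat T_k\ge T$ almost everywhere. By \eqref{eq:size} and \eqref{eq:limit},
\[
\lambda\int_\rho^1(\hat T_k-T)\,dF=\E R_{N+k}(A)-\Rev\longrightarrow0.
\]
On $I$, we have $\hat T_k=T_{1,k}$ and $T=bQ_1-U(b)$. Hence $bQ_1-T_{1,k}\to U(b)$.

\paragraph{Step 4: Passing to the limit.}
By a diagonal argument, there is a sequence $K\to\infty$ along which $K^{-1}\sum_{m=j}^KP_{m,j}$ converges for every $j$. Call the limit $P_j$. A fixed shift of the index $m$ does not change it, since the terms are bounded. By dominated convergence, the averages of $T_{h,k}$ over $k\le K$ converge to $T_h$.

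Steps~2 and~3 now give \eqref{eq:tariff}, with equality at $h=1$. Step~1 gives the cap and the monotonicity of $P_j/j$. If some $P_j$ were negative, then $P_i\le iP_j/j\to-\infty$, contradicting boundedness. This proves (b).

\paragraph{Step 5: Sharpness.}
Outside the pools, $F^{-1}(u)=\bar\Pi(u)/(1-u)$ for $F(\rho)\le u<1$. So for nondegenerate distributions, $\rho$, the pools, the weights $\pi_j$, and $U$ depend on $F$ only through $\bar\Pi$. With (a), this proves one direction of (c).

For the other direction, fix a pool $I=(a,b)$. For small $\varepsilon>0$, take a continuous $w_\varepsilon:[a,b]\to(0,1]$ that equals one on $[a,a+\varepsilon]$ and at $b$, with $w_\varepsilon\to0$ pointwise on $I$ as $\varepsilon\to0$. Replace $f$ on $I$ by $w_\varepsilon f$. Restore the lost mass by adding a continuous nonnegative function supported in $(a,a+\varepsilon)$.

The resulting $F_\varepsilon$ has a continuous, positive density, agrees with $F$ outside $I$, and satisfies $F_\varepsilon\ge F$. Its revenue curve is weakly lower on the quantiles of $I$ and unchanged elsewhere. So $F_\varepsilon$ is nondegenerate and has the same $\bar\Pi$.

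If each $F_\varepsilon$ has an optimal S2-admissible auction, then (b) gives tariffs for $I$ with values in $[0,1]$. Their $j$th caps tend to $a$, because $F_\varepsilon(\cdot\mid I)$ converges to a point mass at $a$. A pointwise limit along a subsequence is a tariff, by dominated convergence, and it satisfies $P_j\le a$. \qed

\subsection{Proof of Corollary~\ref{cor:poisson}}

Here $p_1=e^{-\lambda}$ and $G(b)-G(a)\le1-e^{-\lambda}$. The hypothesis of (a) therefore implies \eqref{eq:narrow}, and Theorem~\ref{thm:pools}(a) applies.

For (b), suppose the pool has a tariff. Monotonicity of $P_j/j$ gives $T_2\le2T_1$. By \eqref{eq:tariff},
\[
b(Q_2-Q_1)\le T_2-T_1\le T_1=aQ_1-U(a)\le aQ_1,
\]
so $Q_2/Q_1\le1+a/b$. Put $\mu:=\lambda(F(b)-F(a))$, so that $\pi_j=G(b)e^{-\mu}\mu^j/j!$. Then $Q_h=G(b)\,h\int_0^1s^{h-1}e^{\mu(s-1)}ds$, and
\[
\frac{Q_2}{Q_1}=\frac{2}{1-e^{-\mu}}-\frac2\mu>2-\frac2\mu\ge1+\frac ab
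\]
when $\mu\ge2b/(b-a)$. No tariff exists, and Theorem~\ref{thm:pools}(b) applies. \qed

\subsection{Proof of Theorem~\ref{thm:strong}}

Without pools, the dark first-price auction is optimal and strongly admissible, and Theorem~\ref{thm:unique} gives uniqueness. Suppose instead that $I=(a,b)$ is a pool and that an optimal strongly admissible auction exists. It is S2-admissible, so Lemma~\ref{lem:S2} applies.

Let $Z^j$ consist of $j$ independent draws from $F(\cdot\mid I)$. For $w\in I$, define
\[
\omega(w):=\inf_{j\ge0}\ \operatorname*{ess\,inf}_{Z^j}R(w,Z^j),\qquad I_c:=\{w\in I:\omega(w)<c\}.
\]
The function $\omega$ is bounded and measurable, and $\omega(w)\le R(w)\le w<b$. By Fubini's theorem, $R(x)\ge\max_i\omega(x_i)$ for almost every profile $x$ with entries in $I$. Write $F(J)$ for the probability of a set $J$.

\paragraph{Step 1: A buyer can secure any price above $\omega$.}
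We claim that, for $c<b$ with $F(I_c)>0$,
\begin{equation}\label{eq:secure}
U(b)\ge(b-c)\,\Psi\bigl(F(a)+F(I_c)\bigr).
\end{equation}
Call a profile $x$ with entries in $I$ \textbf{cheap} if $R(x)<c$. To generate a \textbf{block}, choose $j\ge0$ with probability $2^{-j-1}$, draw $Z^{j+1}$, and condition the whole experiment on the result being cheap. This event has positive probability because $F(I_c)>0$. The \textbf{tail} of a block consists of all its entries but the first.

For almost every $w\in I_c$, the tail of a random block forms a cheap profile with $w$ with positive probability. To see this, take $j$ such that $(w,Z^j)$ is cheap with positive probability. The density of length-$j$ tails at $z$, relative to the law of $Z^j$, is proportional to the probability over $w'\sim F(\cdot\mid I)$ that $(w',z)$ is cheap. By Fubini's theorem, this density is positive at $z$ for almost every cheap pair $(w,z)$.

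Let a buyer with value $b$ submit $K$ independent draws from $F(\cdot\mid I_c)$ and $K'$ independent blocks. For fixed $K$, with probability tending to one as $K'\to\infty$, each of the buyer's reports belongs to a cheap profile made of the buyer's own reports. Suppose this holds and one of these reports wins. The cheap profile containing it pays less than $c$, by the strong seller constraint. The buyer's other identities lose and pay at most zero. The buyer thus obtains at least $b-c$. In every other case the payoff is nonnegative, by strong individual rationality.

With probability $\Psi(F(a)+F(I_c))$, every rival lies below $a$ or in $I_c$. If $j$ rivals lie in $I_c$, they are exchangeable with the $K$ draws and independent of the blocks. So a rival wins with probability at most $j/(K+j)$, and otherwise the buyer wins. Letting $K'\to\infty$ and then $K\to\infty$ in \eqref{B} proves \eqref{eq:secure}.

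\paragraph{Step 2: Revenue from the pool makes the bound tight.}
Order $I$ by $\omega$, breaking ties by value, and let $s(w)$ be the $F$-measure of the points of $I$ that precede $w$. Under $F(\cdot\mid I)$, the rank $s(w)$ is uniform on $(0,F(I))$. Almost everywhere, $\omega(w)=\omega_*(s(w))$, where $\omega_*$ is the nondecreasing rearrangement of $\omega$. Letting $c\downarrow\omega_*(s)$ in \eqref{eq:secure} gives
\[
\omega_*(s)\ge\omega_0(s):=b-\frac{U(b)}{\Psi(F(a)+s)}.
\]
The function $\omega_0$ is strictly increasing, since $U(b)>0$.

Let $E$ be the event that the leaders lie in $I$. By \eqref{eq:size}, the highest rank among the leaders has density $\lambda\Psi(F(a)+s)$ on $E$, and $\Pr(E)=\lambda F(I)Q_1$. Lemma~\ref{lem:S2} then gives
\begin{align*}
\lambda F(I)\bigl(bQ_1-U(b)\bigr)&=\E[R(A);E]\ge\E\bigl[\max_i\omega(A_i);E\bigr]\\
&\ge\lambda\int_0^{F(I)}\omega_0(s)\Psi(F(a)+s)\,ds=\lambda F(I)\bigl(bQ_1-U(b)\bigr).
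\end{align*}
Both inequalities bind. So $\omega_*=\omega_0$ almost everywhere, and $R(X)=\max_i\omega(A_i)$ almost surely on $E$. Taking $N=1$ gives $R(w)=\omega(w)$ for almost every $w\in I$.

\paragraph{Step 3: The allocation cannot pool.}
Every supported outcome at $X$ raises at most $R(X)$, and the average is $R(X)$. So realized revenue equals $R(X)$ almost surely. Losers pay at most zero, so on $E$ the winner $w$ pays at least $\max_i\omega(A_i)$. The strong seller constraint with $x=(w)$ says that the winner pays at most $R(w)=\omega(w)$.

Since $\omega_0$ is strictly increasing, the leader with the highest rank wins almost surely. Then $Q(w)=\Psi(F(a)+s(w))$ for almost every $w\in I$. This is not constant on $I$, which contradicts optimality. \qed

\subsection{Proof of Proposition~\ref{prop:early}}

Steps~1 and~2 of Appendix~\ref{app:unique} hold under (S0). Suppose $\Psi$ has no zero in the open unit disc. Then $1/\Psi(z)=\sum_{j\ge0}\kappa_jz^j$ converges absolutely there. Multiply \eqref{eq:rec}, with $k+j$ in place of $k$, by $\kappa_ju^j$, and sum over $j$. The $d_m$ are uniformly bounded and $u<1$, so the double series may be rearranged. Its sum is $d_{k+1}(u)$. Hence every $d_m$ vanishes.

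Conversely, let $\Psi(z_0)=0$ with $|z_0|<1$. Choose a compact interval $J\subset(\rho,1)$ of positive length on which $F>|z_0|$. Keep the first-price allocation and charge losers nothing. When there are $m$ bidders, charge a winning report $\theta$ the price
\[
\beta_m(\theta):=\beta(\theta)+\varepsilon\,\one\{\theta\in J\}\operatorname{Re}\bigl[(z_0/F(\theta))^{m-1}\bigr].
\]
For small $\varepsilon>0$, these prices lie in $[0,\theta]$. Since $\Psi(z_0)=0$,
\[
\sum_{n\ge1}p_nF(\theta)^{n-1}\beta_{n+k}(\theta)=\beta(\theta)G(\theta)\qquad\text{for all }k\ge0.
\]
A buyer with $k$ extra identities therefore obtains the same payoff as from the highest of those reports alone in the first-price auction. A seller with a fixed number $k$ of shills does best by letting them lose, and then earns exactly $\Rev$. This dark auction is optimal and S0-admissible, but $\beta_1\ne\beta$ on $J$. \qed

\end{document}
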